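\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{\dashrightarrow}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite Wilf classes and the universality of Wilf-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Egge's conjecture concerns one instance of a general problem: given a sequence, find the permutation classes that it enumerates. We show that there are only finitely many such classes when the growth rate is below $\kappa\approx2.20557$, and that at $\kappa$ there can be infinitely many finitely based ones. We then prove that Wilf-equivalence of finite sets of patterns is universal, in that every equivalence relation with computably enumerable complement reduces to it. As a consequence, there is one fixed finite set of patterns whose Wilf class no algorithm can recognize.
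\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{contains} the \emph{pattern} $\tau$ if some subsequence of $\pi$ is in the same relative order as $\tau$, and \emph{avoids} $\tau$ otherwise. The permutations avoiding every member of a set $T$ form the \emph{class} $\Av(T)$, and the minimal members of $T$ form its \emph{basis}. We write $\CC_n$ for the set of members of length $n$ of a class $\CC$. Two classes, or two sets of patterns defining them, are \emph{Wilf-equivalent} if they have equally many members of each length. The equivalence is \emph{unbalanced} if the two bases differ in their number of patterns of some length.

Atkinson, Murphy and Ru\v{s}kuc~\cite{AMR} found an unbalanced equivalence in which one basis is infinite. The first examples with two finite bases are due to Burstein and Pantone~\cite{BP} and to Bloom and Burstein~\cite{BB}; for a recent one see~\cite{BW}. The papers~\cite{BB,BP} prove Egge's conjecture that five classes of the form $\Av(2143,3142,\tau)$ are counted by the large Schr\"oder numbers, extending Kremer's list~\cite{Kremer} of classes with that enumeration. Unbalanced equivalences are still not well understood~\cite{Vatter3}.

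Two questions underlie any attempt to complete such a list. Is the list of finitely based classes with a given enumeration always finite? If not, is there at least a criterion for belonging to it? Only finitely many bases have a prescribed finite list of lengths, so both are questions about unbalanced equivalence. We answer both in the negative. For the first we locate the exact threshold. Let $\kappa\approx 2.20557$ be the real root of $x^3=2x^2+1$.

\begin{theorem}\label{thm:kappa}
\begin{enumerate}
\item[\rm(a)] A sequence $(a_n)$ with $\limsup a_n^{1/n}<\kappa$ enumerates only finitely many permutation classes.
\item[\rm(b)] There is a sequence $(a_n)$, with a rational generating function and $\lim a_n^{1/n}=\kappa$, that enumerates infinitely many finitely based classes. Their bases are arbitrarily large, and the sequence enumerates $2^{\aleph_0}$ classes in all.
\end{enumerate}
\end{theorem}

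Our main result says that the Wilf-equivalences within an infinite sequence of finite bases can be prescribed in advance.

\begin{theorem}\label{thm:main}
Let $f:\N\times\N\to\{0,1\}$ be computable. There is an algorithm that produces from each $m\in\N$ a finite set of patterns $T_m$, in such a way that
\[
T_m\text{ is Wilf-equivalent to }T_{m'}\quad\Longleftrightarrow\quad f(m,s)=f(m',s)\text{ for all }s .
\]
\end{theorem}

An equivalence relation is $\Pi^0_1$ if an algorithm can list its inequivalent pairs. Wilf-equivalence of finite sets is $\Pi^0_1$, since one can compare two enumerations term by term. It turns out to be as complicated as any relation of this kind.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[\rm(a)] For every $\Pi^0_1$ equivalence relation $E$ on $\N$ there is a computable sequence of finite sets of patterns $T_m$ such that $m\mathrel{E}m'$ if and only if $T_m$ and $T_{m'}$ are Wilf-equivalent.
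\item[\rm(b)] There is a finite set of patterns $T$ such that no algorithm decides whether a given finite set is Wilf-equivalent to $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Ianovski, Miller, Ng and Nies~\cite{IMNN} showed that for every $\Pi^0_1$ equivalence relation $E$ there is a computable $F:\N\times\N\to\N$ such that $m\mathrel{E}m'$ if and only if $F(m,t)=F(m',t)$ for all $t$. For (a), let $s$ encode a pair $(t,v)$ and put $f(m,s)=1$ exactly when $F(m,t)=v$. For (b), put $f(m,s)=1$ exactly when $m\ge1$ and the $m$th Turing machine halts within $s$ steps. For $m\geq 1$, the set $T_m$ is then Wilf-equivalent to $T=T_0$ if and only if that machine never halts.
\end{proof}

The closest earlier work is that of Garrabrant and Pak~\cite{GP}. Addressing Vatter's question on the decidability of Wilf-equivalence, they proved it undecidable whether two given finite sets have enumerations that agree modulo~$2$. We borrow two of their ideas: an alphabet of simple permutations that are forced to occur as intervals, and involutions that change letters of this alphabet. In their theorem both sets vary with the machine being simulated. To hold one set fixed, we must give infinitely many finitely based classes exactly the same enumeration. We do so by trading the short members of an infinite chain for the short members of an infinite antichain. The set $T$ that results is large and artificial. We do not settle the two questions for the Schr\"oder numbers themselves, and our results do not apply to Wilf-equivalence of single patterns.

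Section~\ref{sec:small} proves Theorem~\ref{thm:kappa} and shows the trade in its simplest form. Section~\ref{sec:A} describes a class whose members encode labelled digraphs, and Section~\ref{sec:C} combines this encoding with the trade to prove Theorem~\ref{thm:main}.

We close this section with some terminology and a compactness lemma. An \emph{interval} of a permutation is a set of entries that are consecutive both in position and in value. A permutation is \emph{simple} if it has no proper interval with more than one entry. The \emph{inversion graph} of $\pi$ has the entries of $\pi$ as vertices and its inversions as edges. We use the following standard facts (see~\cite{Vatter1,Vatter2}). The components of this graph are the sum-indecomposable summands of $\pi$. The graph has no induced cycle of length five or more. The number of permutations of length $n$ whose graph is a path is $1$ for $n=1,2$ and $2$ for $n\ge3$.

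\begin{lemma}\label{lem:compact}
A sequence that enumerates infinitely many classes enumerates a class with an infinite basis.
\end{lemma}

\begin{proof}
By a diagonal argument we can choose distinct classes $\CC^1,\CC^2,\dots$ with the given enumeration such that, for each $n$, the set $\CC^i_n$ is eventually constant in $i$. The limiting sets form a class $\CC$ with the same enumeration. Suppose its basis is finite. For large $i$, the class $\CC^i$ includes no element of this basis, so $\CC^i\subseteq\CC$. Comparing enumerations gives $\CC^i=\CC$ for all large $i$, a contradiction.
\end{proof}

\section{The classes of growth rate at most $\kappa$}\label{sec:small}

\subsection{The small classes}

We need one result from Vatter's structure theory of small classes.

\begin{prop}[\cite{Vatter1}; see also~\cite{ARV}]\label{prop:wqo}
A class $\CC$ with $\limsup|\CC_n|^{1/n}<\kappa$ contains no infinite antichain.
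\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(a)]
Let $\CC$ be a nonempty class enumerated by $(a_n)$. The permutations that can be brought into $\CC$ by deleting at most one entry form a class with at most $n^2a_{n-1}$ members of length $n\ge1$. Proposition~\ref{prop:wqo} applies to this larger class. It contains the basis of $\CC$, which is an antichain and is therefore finite. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\subsection{The class $\D$}

To \emph{double} an end of a path is to replace it by two vertices, both joined to its neighbor. We use three kinds of graphs:
\begin{itemize}
\item a \emph{fork} is a path on at least three vertices with one end doubled;
\item a \emph{double fork} is a path on at least four vertices with both ends doubled;
\item a \emph{kite} is a path on at least two vertices with one end doubled and the two new vertices joined to each other.
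\end{itemize}
We give the same names to permutations with these inversion graphs. Double forks form a well-known antichain~\cite{AMR2}.

\begin{lemma}\label{lem:forks}
There are four forks of each length $n\ge5$, two double forks of each length $n\ge6$, and four kites of each length $n\ge4$. Exactly one kite $\gamma_n$ of length $n\geq 4$ contains $3241$, and $\gamma_{n+1}$ contains $\gamma_n$.
\end{lemma}

\begin{proof}
Let $p,q$ be the two entries at a doubled end. An entry lying between them in just one coordinate would be adjacent to just one of them. There is no such entry, so the entries in the rectangle spanned by $p$ and $q$ form an interval $I$. Every entry outside $I$ is adjacent to all of $I$ or to none of it. Let $z$ be the common neighbor of $p$ and $q$, and suppose that $I$ has a third entry $r$.

\medskip
{\tt Case 1:} $p$ and $q$ are not adjacent.

\smallskip
No entry of $I$ is adjacent to $p$, so $z\notin I$ and $z$ is adjacent to all of $I$. As $z$ has degree three, $I=\{p,q,r\}$ and $r$ is a leaf. The graph is the fork on four vertices.

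\medskip
{\tt Case 2:} $p$ and $q$ are adjacent.

\smallskip
Now $r$ is adjacent to both, so $I=\{p,q,z\}$. Since $p$ has no neighbor outside $I$, neither has $z$. The graph is a triangle.

\medskip
For the lengths in the statement, then, $\{p,q\}$ is an interval. So each of our permutations arises in exactly one way from a permutation whose graph is a path, by replacing one end or both ends by $12$, or one end by $21$. This gives the three counts.

Each kite of length $n\ge4$ contains exactly one kite of length four. The four of these, $3241$, $4213$, $4132$ and $2431$, form one orbit under inverse and reverse-complement, and these symmetries preserve inversion graphs. Hence each is contained in exactly one kite of length $n$. Deleting the leaf of $\gamma_{n+1}$ leaves a kite containing $3241$, which must be $\gamma_n$.
\end{proof}

Let $\D$ consist of the permutations all of whose components are paths, with the possible exception of one fork, or two forks, or one double fork, or one kite.

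\begin{lemma}
The set $\D$ is a finitely based class.
\end{lemma}

\begin{proof}
Apart from paths, deleting a vertex leaves at most one fork from a fork, at most two forks from a double fork, and at most one kite from a kite. So $\D$ is a class. Since long induced cycles do not occur, a permutation lies in $\D$ if and only if its graph satisfies the following conditions.
\begin{enumerate}
\item[(i)] All degrees are at most three, and there is no induced $4$-cycle.
\item[(ii)] At most two vertices have degree three. Each of them is adjacent to at least two leaves, or lies on a triangle whose other vertices have degree two.
\item[(iii)] If there is a triangle, then it is unique and contains every vertex of degree three.
\end{enumerate}
A failure of (i) is visible on at most five vertices. If (i) holds, a failure of (ii) or (iii) is visible on the vertices within distance two of at most six offending ones. Thus the minimal permutations outside $\D$ have bounded length.
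\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(b)]
The permutations whose components are all paths have generating function
\[
P=\frac{1}{1-x-x^2-\frac{2x^3}{1-x}}=\frac{1-x}{1-2x-x^3}.
\]
The forks and kites not covered by Lemma~\ref{lem:forks} are $2341$, $4123$ and $321$. So forks are counted by $Y=2x^4+4x^5/(1-x)$, and $\D$ is counted by
\[
D=P+P^2\left(Y+\frac{2x^6}{1-x}+x^3+\frac{4x^4}{1-x}\right)+P^3Y^2 .
\]
If $\sigma$ is a double fork or a kite, the members of $\D$ having $\sigma$ as a component are counted by $x^{|\sigma|}P^2$, and no member has two such components. A member of $\D$ contains a given double fork only if that double fork is one of its components. It contains $\gamma_m$ if and only if it has a component $\gamma_n$ with $n\ge m$.

Choose a double fork $\delta_n$ of each length $n\ge6$. For $m\ge 6$, the class
\[
\D\cap\Av(\delta_6,\delta_7,\dots,\delta_{m-1},\gamma_m)
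\]
is finitely based, and the $m-5$ patterns displayed all belong to its basis. Its generating function is
\begin{equation}\label{eq:small}
D-\left(x^6+\dots+x^{m-1}+\frac{x^m}{1-x}\right)P^2=D-\frac{x^6P^2}{1-x},
\end{equation}
which does not depend on $m$. The series~\eqref{eq:small} also counts $\D\cap\Av(\delta_6,\delta_7,\dots)$, and the choices of the $\delta_n$ give $2^{\aleph_0}$ distinct classes of this form. Finally, \eqref{eq:small} is rational, has no pole in $|x|<1/\kappa$, and dominates $P$ coefficientwise. Its growth rate is therefore $\kappa$.
\end{proof}

\section{The class $\A$}\label{sec:A}

Fix a finite set $\Lambda$ of labels. A \emph{network} is a finite digraph without loops, with vertices labelled from $\Lambda$ and with arcs of two kinds, written $u\to v$ and $u\up v$. A network \emph{contains} a network $H$ if there is an injection from the vertices of $H$ to its vertices that preserves labels and takes arcs to arcs of the same kind. For $w,h\ge2$, the $w\times h$ \emph{spiral} is the digraph with vertices $v_1,\dots,v_{wh}$ and all arcs of the forms $v_i\to v_{i+1}$ and $v_i\up v_{i+w}$.

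The next lemma lets us forbid networks in place of patterns.

\begin{lemma}\label{lem:encode}
There are a finitely based class $\A$, an integer $g\geq 5$, and a network $N(\pi)$ for each $\pi\in\A$, with the following properties.
\begin{enumerate}
\item[\rm(a)] From a network $H$ one can compute a finite set of patterns that $\pi\in\A$ avoids if and only if $N(\pi)$ does not contain $H$.
\item[\rm(b)] The class $\A$ is partitioned into \emph{families}. The members of a family have the same length, their networks have the same underlying digraph, and every labelling of its vertices comes from exactly one member.
\item[\rm(c)] For any labelled $w\times h$ spiral $H$, the least length of a permutation $\pi\in\A$ such that $N(\pi)$ contains $H$ is $g(4wh-w-1)$. It is attained with $N(\pi)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our \emph{colors} are the labels together with three further symbols $\circ$, $\to$ and $\up$. Assign to the colors distinct simple permutations of a common length $g$, each containing $54321$, and call these the \emph{letters}. This is possible for large $g$: there are asymptotically $g!/e^2$ simple permutations of length $g$~\cite{AAK}, and at most $16^g$ permutations of that length avoid $54321$.

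Let $\A'$ be the set of permutations in which every occurrence of a letter is an interval. An occurrence that is not an interval is split by a single further entry, so $\A'$ is a class defined by patterns of length $g+1$. In a member of $\A'$, distinct occurrences $I,J$ of letters are disjoint. Otherwise $I\cap J$ and $I\setminus J$ would both be proper intervals of $I$, contrary to simplicity. Contract each occurrence to one point of the corresponding color, leave the other entries uncolored, and call the result the \emph{skeleton}.

Ignoring colors, a skeleton avoids every letter, since an occurrence in the skeleton would lift to one that had not been contracted. Conversely, take a partly colored permutation that avoids every letter, and replace each colored point by an interval forming its letter. By simplicity, an occurrence of a letter in the result either is one of these intervals or meets each of them at most once. The second possibility would give an occurrence in the permutation we started from. So taking skeletons is a bijection from $\A'$ to the partly colored permutations that avoid every letter. Moreover, if $\pi\in\A'$ contains $\sigma$, then the occurrences of letters in $\sigma$ are sent to occurrences in $\pi$. It follows that a fully colored pattern can be forbidden in the skeleton by forbidding one pattern in $\pi$.

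Define $\A\subseteq\A'$ by one more requirement: among the points of the skeleton with colors in $\Lambda\cup\{\circ\}$, none forms an inversion with two others. This forbids finitely many colored patterns of length three, so $\A$ is a finitely based class. The points in question form a direct sum of copies of $1$ and $21$. If such a copy of $21$ has first point $u$ with color in $\Lambda$ and second point with color $\circ$, we call the rectangle it spans the \emph{box} of $u$. Distinct boxes occupy disjoint ranges of positions and disjoint ranges of values.

The vertices of $N(\pi)$ are the points of the skeleton with colors in $\Lambda$, labelled by those colors. For distinct vertices $u,v$ that have boxes, we put $u\to v$ if some point of color $\to$ has its position in the range of the box of $u$ and its value in the range of the box of $v$. The arcs $u\up v$ are defined likewise.

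Let $H$ have $p$ vertices and $q$ arcs. If $\pi\in\A$ contains $\sigma$, then $N(\pi)$ contains $N(\sigma)$. On the other hand, a copy of $H$ in $N(\pi)$ is witnessed by at most $2p+q$ colored points. So in (a) we may take the members of $\A$ of length at most $g(2p+q)$ whose networks contain $H$.

For (b), put two permutations in the same family if their skeletons differ only in the labels of the vertices. Changing these labels affects neither the length, nor the arcs, nor membership in $\A$.

For (c), every vertex of the spiral needs its own box and every arc needs its own point. The length is thus at least $g(2p+q)$, where $p=wh$ and $q=2wh-w-1$. To attain it, place the boxes of $v_1,\dots,v_{wh}$ in increasing order and add one point for each arc. The points of color $\to$ increase, as do those of color $\up$, those of color $\circ$, and the vertices. The resulting permutation is a union of four increasing sequences. It therefore avoids $54321$, and with it every letter, so it is the skeleton of a member of $\A$.
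\end{proof}

\section{The classes $\CC(m)$}\label{sec:C}

We now prove Theorem~\ref{thm:main}. After shifting the first argument of $f$ by one, we may assume that $f(0,s)=1$ for all $s$ and that $T_m$ is wanted only for $m\ge1$.

A \emph{tiling system} is a finite set of tiles together with a set of allowed horizontal pairs and a set of allowed vertical pairs. Each tile carries some of the marks \emph{left}, \emph{right}, \emph{bottom} and \emph{top}, but never two opposite ones. A \emph{picture} is a rectangular array of tiles in which all adjacent pairs are allowed and each mark appears precisely along the corresponding side. Pairs whose marks keep them out of every picture can be discarded, so we always assume the following.
\begin{itemize}
\item If $b$ is allowed to the right of $a$, then $a$ is not marked right, $b$ is not marked left, and $a,b$ agree in the marks bottom and top.
\item If $b$ is allowed above $a$, then $a$ is not marked top, $b$ is not marked bottom, and $a,b$ agree in the marks left and right.
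\end{itemize}
The function $f$ enters only through the next lemma, which we prove in Subsection~\ref{sec:tiles}.

\begin{lemma}\label{lem:tiles}
There are a tiling system, a tile $\zeta$ marked only bottom, and integers $2\le w_0\le w_1\le\cdots$ and $2\le h_0<h_1<\cdots$ with the following properties. There is one picture $R(m,s)$ for each pair $0\le m\le s$ with $f(m,s)=1$, and there are no other pictures. The picture $R(m,s)$ has width $w_s$ and height $h_s$. Its bottom row begins with a corner tile, then $m$ copies of $\zeta$, then a tile other than $\zeta$.
\end{lemma}

\subsection{The admissible networks}

Add a new tile $\zeta^*$, marked only bottom. A label consists of a tile and a \emph{bit}, $0$ or $1$. If the tile is marked bottom and left, the label also includes a \emph{flag}, $1$ or $2$, and the vertex is called a \emph{start}. A vertex marked top and right is a \emph{finish}. An arc $u\to v$ is \emph{firm} if $v$ is marked bottom or is the head of some arc $z\up v$.

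A network is \emph{admissible} if it obeys the rules below. In (R2), the tile $\zeta^*$ is treated as $\zeta$.
\begin{enumerate}
\item[(R1)] There is at most one start. Every vertex has at most one incoming and at most one outgoing arc of each kind. There is no arc $u\to v$ in which $u$ has tile $\zeta^*$.
\item[(R2)] If $u\up v$, then the tile of $v$ is allowed above that of $u$. If $u\to v$, then either the tile of $v$ is allowed to the right of that of $u$, or the arc is a \emph{line break}, meaning that $u$ is marked right but not top and $v$ is marked left but not bottom.
\item[(R3)] If $v\to v'$ and $z\up v'$, and $v$ is marked bottom, then $z$ is a start.
\item[(R4)] If $u\to u'$, $v\to v'$, $u\up v$ and $z\up v'$, then $z=u'$.
\item[(R5)] The two ends of a firm arc have the same bit. Every finish has bit $0$.
\end{enumerate}
A network breaks one of these rules exactly when it contains a member of a certain finite list of networks.

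No arc enters a start and no arc leaves a finish. So if an admissible network has a start, then following the arcs $\to$ from it for as long as possible gives a path $v_1\to\dots\to v_\ell$ with distinct vertices. We call this path the \emph{track}. The network is \emph{complete} if all arcs of its track are firm and $v_\ell$ is a finish.

The \emph{spiral of a picture} is the spiral of the same dimensions, labelled with the tiles of the picture read from left to right and from the bottom row up. All its bits are $0$, and its start may have either flag. It is admissible and complete. The rules force a converse.

\begin{lemma}\label{lem:complete}
In a complete network, the connected component of the start is the spiral of a picture. Relabelling this component as the spiral of any picture with the same dimensions gives another complete network.
\end{lemma}

\begin{proof}
By (R2), the vertices of the track marked bottom form an initial segment $v_1,\dots,v_w$, and $w<\ell$ because $v_\ell$ is marked top. The arc $v_w\to v_{w+1}$ is a line break and no earlier arc is. Among $v_1,\dots,v_w$, therefore, only $v_1$ is marked left and only $v_w$ is marked right.

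By firmness, each $v_j$ with $j>w$ is the head of an arc $\up$. Rule (R3) gives $v_1\up v_{w+1}$, and by induction (R4) gives $v_i\up v_{i+w}$ for all $i\le\ell-w$. Hence $v_i$ is marked left exactly when $i\equiv1$, and right exactly when $i\equiv0$, modulo $w$. In particular $\ell=wh$ for some $h$.

Arrange the track in $h$ rows of length $w$. No arc within a row is a line break, so all horizontal and vertical pairs are allowed. Every vertex of the last row is marked top, because $v_\ell$ is. No earlier vertex is marked top, since each is the tail of an arc $\up$. By (R1) the tile $\zeta^*$ does not appear, and by (R5) all bits are $0$. We have found the spiral of a picture.

The only places where this spiral lacks an arc are into the start, out of the finish, into the bottom row by $\up$, and out of the top row by $\up$. Rule (R2) prohibits all of these, so by (R1) no further arc meets the spiral. It is thus an entire component. The last assertion follows because every rule, apart from the uniqueness of the start, can be checked one component at a time.
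\end{proof}

\subsection{Enumeration}

Consider an admissible network with a start, and suppose that the run of tiles $\zeta$ directly following the start on the track has length exactly $r\ge0$. We say that the network has type
\[
\begin{array}{ll}
E_r&\text{if the track ends after this run,}\\
D_{r+1}&\text{if the next tile on the track is $\zeta^*$,}\\
A_r&\text{if the track continues with any other tile.}
\end{array}
\]
We also say that it has type $Z_i$ whenever $r\ge i$. The flag and the bit of the network are those of its start. The types $Z_i$ will play the part of the chain $(\gamma_n)$ from Section~\ref{sec:small}, and the types $A_i$ and $D_i$ will play the part of the antichain $(\delta_n)$.

For $m\ge1$, let $\CC(m)$ consist of the permutations $\pi\in\A$ such that $N(\pi)$ is admissible and has none of the following four properties.
\begin{enumerate}
\item[(F1)] It has flag $1$ and one of the types $A_1,\dots,A_{m-1}$, $D_2,\dots,D_{m+1}$, $Z_{m+1}$.
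\item[(F2)] It has flag $2$ and one of the types $D_1,\dots,D_m$.
\item[(F3)] It has bit $0$ and type $A_m$.
\item[(F4)] It has flag $1$ and contains the spiral of $R(0,s)$ for some $s<m$ with $f(m,s)=1$.
\end{enumerate}
The types $E_r$, which assert that an arc is absent, do not appear in this list. For an admissible network, each of (F1)--(F3) amounts to containing one of finitely many labelled paths, and (F4) to containing one of finitely many spirals. By Lemma~\ref{lem:encode}(a), we have $\CC(m)=\Av(T_m)$ for a finite set $T_m$ that can be computed from $m$.

Let $K_s(x)$ be the generating function of the permutations in $\A$ whose network is admissible, has flag $1$, and contains the spiral of $R(0,s)$.

\begin{lemma}\label{lem:count}
There is a power series $G(x)$ such that, for every $m\ge1$,
\begin{equation}\label{eq:main}
\sum_{n\ge0}|\Av_n(T_m)|\,x^n=G(x)-\sum_{s\ge0}f(m,s)K_s(x).
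\end{equation}
\end{lemma}

\begin{proof}
We count within one family at a time. By Lemma~\ref{lem:encode}(b), this means counting the labellings of a fixed digraph. Among its admissible labellings with flag $1$, let $e_i$, $d_i$, $a_i$ and $z_i$ be the numbers of types $E_i$, $D_i$, $A_i$ and $Z_i$, and let $k_s$ be the number that contain the spiral of $R(0,s)$. No rule mentions the flag, so the numbers for flag $2$ are the same. A labelling with property (F4) has type $A_0$. The four properties are therefore mutually exclusive, and we may count them separately.

\medskip
{\tt Case 1:} The labelling has property (F1) or (F2).

\smallskip
For $i\ge1$, changing the last tile of the track from $\zeta$ to $\zeta^*$ is a bijection from type $E_i$ to type $D_i$. Indeed, the rules distinguish these tiles only at the tail of an arc $\to$. Hence $e_i=d_i$, and
\[
z_i-z_{i+1}=e_i+d_{i+1}+a_i=d_i+d_{i+1}+a_i .
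\]
Summing over $1\le i\le m$ shows that the number of labellings in this case is
\begin{equation}\label{eq:case1}
\sum_{i=1}^{m-1}a_i+\sum_{i=2}^{m+1}d_i+z_{m+1}+\sum_{i=1}^{m}d_i=z_1-a_m .
\end{equation}

\medskip
{\tt Case 2:} The labelling has property (F3).

\smallskip
Take an admissible labelling of type $A_m$ that is not complete, and consider the longest initial segment of its track whose arcs are all firm. This segment contains no finish, and no firm arc joins it to any other vertex. Complementing all its bits thus preserves admissibility. This operation is an involution on the incomplete labellings of type $A_m$ that keeps the flag and changes the bit.

The complete labellings all have bit $0$. By Lemmas~\ref{lem:tiles} and~\ref{lem:complete}, those of type $A_m$ are the ones in which the component of the start is the spiral of $R(m,s)$ for some $s\ge m$ with $f(m,s)=1$. Since $R(m,s)$ and $R(0,s)$ have the same dimensions, relabelling this component shows that there are $k_s$ of them for each such $s$ and each flag. Put $c=\sum_{s\ge m}f(m,s)k_s$. For each flag, the number of labellings of type $A_m$ with bit $0$ is $c+(a_m-c)/2$. The total in this case is therefore
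\begin{equation}\label{eq:case2}
a_m+\sum_{s\ge m}f(m,s)k_s .
\end{equation}

\medskip
{\tt Case 3:} The labelling has property (F4).

\smallskip
The track determines $s$, so the number of these labellings is
\begin{equation}\label{eq:case3}
\sum_{s<m}f(m,s)k_s .
\end{equation}

\medskip
Adding \eqref{eq:case1}, \eqref{eq:case2} and \eqref{eq:case3}, we find that $\CC(m)$ omits exactly
\[
z_1+\sum_{s\ge0}f(m,s)k_s
\]
of the admissible members of the family. Neither $z_1$ nor the number of admissible members depends on $m$. Summing over all families gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f(m,s)=f(m',s)$ for all $s$, then $T_m$ and $T_{m'}$ are Wilf-equivalent by~\eqref{eq:main}. Otherwise let $s$ be least with $f(m,s)\ne f(m',s)$. By Lemma~\ref{lem:encode}(c), the lowest term of $K_s$ has degree
\[
n_s=g\bigl(w_s(4h_s-1)-1\bigr),
\]
and these degrees increase strictly with $s$. Equation~\eqref{eq:main} now shows that the two enumerations differ at length $n_s$.
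\end{proof}

\begin{remark}
Whenever $\CC(m)$ and $\CC(m')$ are Wilf-equivalent, they have equally many members in every family. There are at most $4^g$ possibilities for the positions and values of the left-to-right maxima of a letter, so the letters can be chosen to agree in this respect. The members of a family then agree as well, and all the equivalences in Theorem~\ref{thm:main} respect the positions and values of left-to-right maxima.
\end{remark}

\subsection{The tiles}\label{sec:tiles}

It remains to construct the tiling system. We use the classical simulation of a Turing machine by tiles~\cite{Wang}. The one point needing care is that the dimensions of $R(m,s)$ must not depend on $m$.

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
Consider a deterministic machine with one tape, whose cells are numbered $1,2,\dots$. Each cell holds a read-only input symbol and some work symbols. The input consists of an end marker in cell $1$, the word $0^m10^{s-m}$ in cells $2,\dots,s+2$, and blanks thereafter.

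The machine works in stages $j=0,1,2,\dots$. In stage $j$ it first ignores the input, computes $f(0,j),\dots,f(j,j)$, and writes these values in cells $2,\dots,j+2$. It then sweeps from cell $1$ to cell $j+3$, remembering the value written next to the input symbol $1$ if it passes that symbol. If the input in cell $j+3$ is blank, which first happens for $j=s$, the machine halts, and it accepts exactly when the remembered value is $1$. Otherwise it forgets that value and begins the next stage.

Thus the machine accepts if and only if $f(m,s)=1$. Its head follows an initial segment of one fixed infinite trajectory, and the length of this segment depends only on $s$ and increases strictly with $s$. Let $w_s\ge s+3$ be the number of cells visited, and let $h_s$ be the number of steps plus two.

The bottom tiles represent the input symbols. We use $\zeta$ for a $0$ before the $1$ and a different tile for a $0$ after it. Their horizontal pairs force the bottom row to be a valid input followed by at least one blank. Every other tile records the contents of a cell and of its two neighbors, with a dummy value beyond the edges. The contents of a cell are its symbols, whether it has been visited, and the state of the head if the head is there. Horizontal pairs require these records to overlap consistently. Vertical pairs require the second row to be the initial configuration and each later row to follow from the row below by one step.

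No tile is allowed above a cell holding a halted head, or above a cell marked right whose head is about to move right. A tile may be marked top only if its cell has been visited and holds either no head or a head that has accepted. A picture is then a full record of an accepting run, and its width is exactly the number of cells visited. Each accepted input gives exactly one picture, of width $w_s$ and height $h_s$, and its bottom row has the required form.
\end{proof}

\end{document}
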